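\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Wu}{\mathrm{Wu}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hq}{/\!\!/}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Madsen-Tillmann spectra and Dickson invariants.\\ The cohomology of $\Omega^\infty MTO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
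\maketitle

\begin{abstract}
We compute the mod $2$ cohomology of $\Omega^\infty_0MTO(n)$ for every $n$; it was previously known for $n\leqslant 2$. It is a polynomial algebra, generated by the Miller-Morita-Mumford classes and the classes which come from the Becker-Gottlieb transfer. We give all relations among these classes and a formula for the number of polynomial generators. In particular, every linear relation among mod $2$ Miller-Morita-Mumford classes is a Wu relation. Every non-zero class is detected by an action of an elementary abelian $2$-group on a closed $n$-manifold. The main tool is a finite free resolution over the Dickson algebra, built from the linearly independent subsets of $(\Z/2)^n$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $MTO(n)=BO(n)^{-\gamma_n}$ be the unoriented Madsen-Tillmann spectrum \cite{GMTW}. A smooth bundle $\pi:E\to B$ of closed $n$-manifolds has a Pontryagin-Thom map $\alpha_\pi:B\to\Omega^\infty MTO(n)$. After translating it to the base point component
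$$X_n=\Omega^\infty_0MTO(n),$$
each cohomology class of $X_n$ becomes a characteristic class of such bundles. There is a cofibration of spectra \cite[Proposition 3.1]{GMTW}
\begin{equation}\label{cofib}
MTO(n)\stackrel{\omega}{\lra}BO(n)_+\stackrel{t}{\lra}MTO(n-1),
\end{equation}
and $\tau=\omega\circ t:BO(n)_+\to BO(n-1)_+$ is the Becker-Gottlieb transfer. Kashiwabara and Zare \cite{KZ1} showed that, once $2$ is inverted, $\omega$ is an equivalence for $n$ even and $MTO(n)$ is contractible for $n$ odd. So the problem of computing the cohomology of $X_n$ with field coefficients is a problem at the prime $2$. From now on the coefficients are $\F=\Z/2$.

Put $Y_n=Q_0(BO(n)_+)$. Following the work of Galatius on oriented surfaces \cite{G}, Randal-Williams \cite[Theorems A and B]{Ra} solved the problem for $n=1,2$ by showing that
\begin{equation}\label{three}
H^*X_{n-1}\stackrel{t^*}{\lra}H^*Y_n\stackrel{\omega^*}{\lra}H^*X_n
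\end{equation}
is then a short exact sequence of Hopf algebras. For larger $n$, only pieces of $H^*X_n$ seem to be known. They come from the summand $BSO(n+1)_+$ of $MTO(n)$ for $n$ even \cite{KZ1}, and from the summand $\Sigma^{-n}D(n)$ \cite{KZ2}. It is also shown in \cite{KZ1} that (\ref{three}) is not short exact for odd $n\geqslant3$. In this paper we solve the problem for all $n$.

To state the results, write
$$B_n=H^*BO(n)=\F[x_1,\ldots,x_n]^{\Sigma_n},\qquad M_n=H^*MTO(n)=w_n^{-1}B_n,$$
where $w_n=x_1\cdots x_n$ and $w_n^{-1}$ stands for the Thom class. The cohomology suspension $\sigma$ takes $m\in M_n$ to the \emph{Miller-Morita-Mumford class} $\kappa(m)\in H^{|m|}(\Omega^\infty MTO(n))$. Its value on a bundle is the fibre integral of the characteristic class $w_nm$ of the vertical tangent bundle. The cohomology of a space is unstable, so $\kappa$ vanishes on
$$\Wu_n=\mathrm{span}\{Sq^im:\ m\in M_n,\ i>|m|\}.$$
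We call these the \emph{Wu relations}, and put $K_n=M_n/\Wu_n$. For an unstable module $N$, let $U(N)$ be the symmetric algebra on the positive degree part of $N$ modulo the relations $x^2=Sq^{|x|}x$. It is a Hopf algebra in which these generators are primitive.

\begin{thm}[Theorems \ref{induction} and \ref{presentation}]\label{intro-main}
For every $n\geqslant0$, $H^*X_n$ is a polynomial algebra. It is generated by the Miller-Morita-Mumford classes together with the image of $\omega^*$. More precisely, $\kappa$ and $\omega^*$ induce an isomorphism of Hopf algebras over the Steenrod algebra
$$U(K_n)\otimes_{U(B_n)}\big(H^*Y_n\hq\tau^*\big)\stackrel{\cong}{\lra}H^*X_n .$$
Here $H^*Y_n\hq\tau^*$ is the quotient by the ideal generated by $\tau^*H^{>0}Y_{n-1}$, and $U(B_n)$ maps to it by $\sigma$.
\end{thm}

The size of this algebra is given by a formula. Put
$$c_{s,m}(q)=\prod_{i=0}^{s-1}\frac1{1-q^{2^s-2^i}}\ \prod_{j=1}^m\frac1{1-q^{2^sj}},$$
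\begin{equation}\label{series}
k_n=\sum_{s=0}^n(-1)^sq^{1-2^s(n-s+1)}c_{s,n-s},\qquad
r_n=\sum_{j=0}^n(-1)^j\sum_{s>j}(c_{s,n-j}-1).
\end{equation}

\begin{thm}[Theorem \ref{induction}]\label{intro-count}
Let $\lambda_n=k_n+r_n$. The number of polynomial generators of $H^*X_n$ in degree $d$ is the coefficient of $q^d$ in $\lambda_n(q)-\lambda_n(q^2)$.
\end{thm}

For $c\in B_n\subset M_n$, the class $\kappa(c)$ is the universally defined characteristic class $\overline\nu_c$ of \cite{Ra,KZ1}. The relations among these classes were determined for $n\leqslant2$, and some relations were found for general $n$, in \cite{KZ2}. For a symmetric rational function $g$ of $n-1$ variables and an integer $a$, put
$$\theta_a(g)=\sum_{i=1}^nx_i^a\;g\big((x_j^2+x_ix_j)_{j\neq i}\big).$$

\begin{thm}[Lemma \ref{wu}, Theorem \ref{mmm} and Corollary \ref{taut}]\label{intro-mmm}
Let $n\geqslant1$.
\begin{enumerate}
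\item The class $\kappa(m)$ vanishes on all bundles of closed $n$-manifolds if and only if $m\in\Wu_n$. The space $\Wu_n$ is spanned by the $\theta_a(g)$ with $a\geqslant-1$ and $g\in M_{n-1}$, and $K_n$ has Poincar\'e series $k_n$.
\item The class $\overline\nu_c$ is zero if and only if $c$ is a sum of elements $\theta_a(g)$ with $a\geqslant0$ and $g\in B_{n-1}$.
\item The Miller-Morita-Mumford classes generate a copy of $U(K_n)$ in $H^*X_n$.
\end{enumerate}
\end{thm}

In degree zero, the first assertion of (i) is Dold's theorem that the Wu relations among Stiefel-Whitney numbers are complete \cite{Do}. The corresponding question for rational classes of oriented bundles was answered by Ebert \cite{Eb}.

Next, we find exactly how far (\ref{three}) is from being short exact. For an unstable module $N$, let $\Omega N$ be the desuspension of the quotient of $N$ by the elements $Sq^{|x|}x$.

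\begin{thm}[Theorem \ref{presentation}]
For $n\geqslant1$ there is an exact sequence of Hopf algebras
$$\F\to U(K_{n-1})\to H^*X_{n-1}\stackrel{t^*}{\to}H^*Y_n\stackrel{\omega^*}{\to}H^*X_n\to U(\Omega K_{n-1})\to\F.$$
The terms $U(K_{n-1})$ and $U(\Omega K_{n-1})$ are both trivial if $n\leqslant2$, and both non-trivial if $n\geqslant3$.
\end{thm}

There are two geometric consequences. The first holds in odd as well as in even dimensions; for the detection of classes in even dimensions see \cite{GR1}. The second uses the theorem of Galatius and Randal-Williams \cite{GR2}.

\begin{cor}[Corollary \ref{detect}]
Every non-zero element of $H^*X_n$ is non-zero on the Borel construction of some smooth action of an elementary abelian $2$-group on a closed, possibly disconnected, $n$-manifold.
\end{cor}

\begin{cor}[Corollary \ref{diff}]
Let $W$ be a compact connected $2l$-manifold with non-empty boundary whose Gauss map $W\to BO(2l)$ is $l$-connected. Then Theorems \ref{intro-main} and \ref{intro-count}, with $n=2l$, give the stable mod $2$ cohomology of $B\mathrm{Diff}_\partial(W\sharp\, g(S^l\times S^l))$ as $g\to\infty$.
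\end{cor}

\begin{description}
\item[Contribution of this paper] The main new ingredient is Theorem \ref{acyclic}. It says that $K_n$ is a torsion-free module over the Dickson algebra, with an explicit finite free resolution. A subcomplex of this resolution also governs the effect of $\tau$ on homology. A comparison of upper and lower bounds then determines $H^*X_n$. We do not treat other tangential structures, nor integral coefficients.

Several ideas are borrowed. The Eilenberg-Moore spectral sequence of (\ref{cofib}) is the tool of \cite{G,Ra}, and instability was used to find relations among Miller-Morita-Mumford classes in \cite{GMT}. The terms of our complexes are values of Singer's functors, and the residue formula in Lemma \ref{wu} belongs to the theory of destabilisation \cite{Si,LZ}. The role of that theory for infinite loop spaces is explained in \cite{KM,HM}. The study of a transfer through its terms of lowest weight is modelled on Kuhn and Priddy's work on the Whitehead conjecture \cite{KuP}. Lemma \ref{bott} is essentially known \cite{Bj,LT,CLT}.

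\item[Organisation of the paper] Section \ref{sec:rec} makes the Wu relations explicit. Section \ref{sec:alg} is purely algebraic and contains the resolution. We apply it to Miller-Morita-Mumford classes in Section \ref{sec:mmm} and to the transfer in Section \ref{sec:tr}. The two applications are combined in Section \ref{sec:main}. Standard facts on Hopf algebras and on the homology of $QZ$ are collected in the Appendix.

\item[Notations and conventions] We identify $V_n=\F^n$ with the group of diagonal matrices in $O(n)$. A map of spectra and the induced infinite loop map have the same name. We put $Y_{-1}=*$ and $r_{-1}=0$. The Poincar\'e series of a graded vector space $N$ is $\Pi(N)$, and inequalities between series are meant coefficientwise. For $f=\sum_{d\geqslant0}a_dq^d$ we write
$$\Ex(f)=\prod_{d\geqslant1}(1+q^d)^{a_d}.$$
Thus $\Ex$ ignores constant terms and turns sums into products.
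\end{description}

\section{Recollections on Madsen-Tillmann spectra and Wu relations}\label{sec:rec}

\subsection{Cohomology of Madsen-Tillmann spectra}

Let $n\geqslant1$. The map $t$ in (\ref{cofib}) is the Pontryagin-Thom map of the sphere bundle of $\gamma_n$, and $\tau$ is the Becker-Gottlieb transfer for $O(n-1)\subset O(n)$; see \cite[Section 4]{Ra} or \cite{KZ1}. In cohomology, $\omega$ induces the inclusion $B_n\subset M_n$. Hence $t$ induces zero, and there is an exact sequence of modules over the Steenrod algebra
\begin{equation}\label{rho}
0\lra B_n\lra M_n\stackrel{\rho}{\lra}\Sigma^{-1}M_{n-1}\lra0,\qquad
\rho(f/w_n)=f(x_1,\ldots,x_{n-1},0)/w_{n-1}.
\end{equation}
The total square multiplies the Thom class by $\prod(1+x_j)^{-1}$. So for $m\in M_n$ of degree $d$ and an indeterminate $u$ we have
\begin{equation}\label{total}
\sum_iu^{d-i}Sq^im=m(x_1^2+ux_1,\ldots,x_n^2+ux_n),
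\end{equation}
where the right hand side is expanded as a Laurent series in $u^{-1}$.

\subsection{The Wu relations}

\begin{lmm}\label{wu}
For $m\in M_n$ and $a\geqslant-1$ we have $Sq^{|m|+a+2}m=\theta_a(\rho m)$. Hence $\Wu_n$ is spanned by the $\theta_a(g)$ with $a\geqslant-1$ and $g\in M_{n-1}$.
\end{lmm}

\begin{proof}
Write $m=f/w_n$. By (\ref{total}), $Sq^{|m|+a+2}m$ is the coefficient of $u^{-1}$ in
$$u^{a+1}\,\frac{f(x_1^2+ux_1,\ldots,x_n^2+ux_n)}{\prod_jx_j(x_j+u)}.$$
By partial fractions, this coefficient is the sum of the residues at the points $u=x_i$, where the poles are at most simple. The residue at $x_i$ is $x_i^a\,(\rho m)((x_j^2+x_ix_j)_{j\neq i})$. The last statement follows as $\rho$ is onto.
\end{proof}

The quotient $K_n$ is the destabilisation of $M_n$, that is, its largest unstable quotient \cite{LZ}. Let $\overline K_n\subset K_n$ be the image of $B_n$. Note that $K_0=\overline K_0=\F$. The space $\rho(\Wu_n)$ is spanned by the $Sq^ig$ with $g\in M_{n-1}$ and $i\geqslant|g|$. So (\ref{rho}) gives an exact sequence
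\begin{equation}\label{loop}
0\lra\overline K_n\lra K_n\lra\Omega K_{n-1}\lra0.
\end{equation}

\section{Two complexes over the Dickson algebra}\label{sec:alg}

In this section $n\geqslant1$, $V=V_n$ and $G=GL(V)$. Let $P=\mathrm{Sym}(V^*)=\F[x_1,\ldots,x_n]$, and let $L$ be its field of fractions. The Dickson algebra $D=P^G$ is polynomial on generators of degrees $2^n-2^i$, $0\leqslant i<n$.

\subsection{Construction of the complexes}

Let $\mathcal I$ be the simplicial complex of linearly independent subsets of $V$, including the empty set. We grade chains and cochains by \emph{cardinality}. Thus a $p$-cochain is a function $f$ on the independent sets with $p$ elements, and
$$\delta f(S)=\sum_{v\in S}f(S\setminus v).$$
The same conventions apply to the complex of independent sets of any matroid. Such a complex is shellable, so \emph{its cohomology is concentrated in the degree equal to the rank of the matroid} \cite{Bj}.

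For $S\in\mathcal I$ and $\ell\in V^*$, let $\ell[S]$ be the number of $v\in S$ with $\ell(v)=1$. Put
$$\epsilon_S=\prod_{\ell\neq0,\ \ell[S]\leqslant1}\ell\ \in P.$$

\begin{defn}
Call an $L$-valued cochain $f$ equivariant if $f(gS)=gf(S)$ for all $g\in G$. Let $C^p$ be the $D$-module of equivariant $p$-cochains with $f(S)\in P$ for all $S$. Let $\widehat C^p$ be the $D$-module of equivariant $p$-cochains with $f(S)\in\epsilon_S^{-1}P$ for all $S$.
\end{defn}

\begin{lmm}
Both $C$ and $\widehat C$ are closed under $\delta$.
\end{lmm}

\begin{proof}
This is clear for $C$. Let $f\in\widehat C^{p-1}$ and $|S|=p$. Each $f(S\setminus v)$ has at most simple poles, and only along hyperplanes $\ell=0$ with $\ell\in V^*$. We have to show that $\delta f(S)$ has no pole along $\ell=0$ when $\ell[S]\geqslant2$.

If $\ell[S]\geqslant3$, no term has such a pole. If $\ell[S]=2$, let $v,v'$ be the two elements of $S$ on which $\ell$ is $1$. Only $f(S\setminus v)$ and $f(S\setminus v')$ can have such a pole. The transvection $g(z)=z+\ell(z)(v+v')$ exchanges $v$ and $v'$ and fixes the rest of $S$, so it exchanges these two terms. It fixes $\ell$ and acts trivially on $P/(\ell)$. Therefore $(1+g)(\ell f(S\setminus v))$ is divisible by $\ell$ in the local ring $P_{(\ell)}$, and the two poles cancel.
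\end{proof}

We now describe the terms. Since $G$ is transitive on the independent sets with $p$ elements, evaluation at one of them, $S$, gives
$$C^p\cong P^{G_S},\qquad\widehat C^p\cong\epsilon_S^{-1}P^{G_S},$$
where $G_S$ is the stabiliser of the set $S$. Put $s=n-p$, let $S$ consist of the last $p$ basis vectors, and call the coordinates $u_1,\ldots,u_s,y_1,\ldots,y_p$. The group $G_S$ is generated by $GL_s(\F)$ acting on the $u_i$, the permutations of the $y_j$, and the substitutions $y_j\mapsto y_j+u_i$. These substitutions generate a normal subgroup with invariants $\F[u_1,\ldots,u_s,\varphi(y_1),\ldots,\varphi(y_p)]$, where
$$\varphi(y)=\prod_{u\in\langle u_1,\ldots,u_s\rangle}(y+u).$$
Hence
\begin{equation}\label{invariants}
P^{G_S}=\F[u_1,\ldots,u_s]^{GL_s(\F)}\otimes\F[\varphi(y_1),\ldots,\varphi(y_p)]^{\Sigma_p}.
\end{equation}
This is a polynomial ring which is finite over $D$, so it is free over $D$. Also, $\epsilon_S$ is the product of the $\varphi(y_j)$ and of the non-zero linear forms in the $u_i$, so it has degree $2^s(p+1)-1$. We conclude that $C$ and $\widehat C$ are complexes of finitely generated free $D$-modules, with
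\begin{equation}\label{terms}
\Pi(C^p)=c_{s,p},\qquad\Pi(\widehat C^p)=q^{1-2^s(p+1)}c_{s,p}\qquad(s+p=n).
\end{equation}

For $p=n$ we get $C^n=B_n$ and $\widehat C^n=M_n$. The value of $m\in M_n$ on a basis $S$ is
$$m(S)=m\big((\ell_v)_{v\in S}\big),\qquad(\ell_v)_{v\in S}\text{ the basis dual to }S.$$
For $p=n-1$, the module $\widehat C^{n-1}$ is spanned by the elements $u_1^a\,g((y_j^2+u_1y_j)_j)$ with $a\geqslant-1$ and $g\in M_{n-1}$. The submodule $C^{n-1}$ is spanned by those with $a\geqslant0$ and $g\in B_{n-1}$. The coboundary of such an element is $\theta_a(g)$. So Lemma \ref{wu} says that
\begin{equation}\label{top}
H^n(\widehat C)=K_n.
\end{equation}

\begin{thm}\label{acyclic}
Let $E$ be $C$ or $\widehat C$. Then $H^p(E)=0$ for $p<n$, and $H^n(E)$ is a torsion-free $D$-module.
\end{thm}

\subsection{The fibres of the complexes}

The theorem will follow from the next proposition by a depth argument.

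\begin{prop}\label{fibre}
Let $\mathfrak p$ be a prime ideal of $D$ of height $h$, and let $\kk$ be an algebraic closure of its residue field. Then $H^p(E\otimes_D\kk)=0$ for $p\leqslant n-\max(h,1)$.
\end{prop}

\begin{proof}
We write the proof for $\widehat C$. For $C$, replace every $\epsilon_S$ by $1$.

\emph{Step 1: passage to a stabiliser.} As $P$ is integral over $D$, the map $D\to\kk$ extends to a map $P\to\kk$. This is evaluation at a point $\xi\in V\otimes\kk$. Define the subspace $W\subset V$ by
$$W^\perp=\{\ell\in V^*:\ell(\xi)=0\},$$
and put $d=\dim W$. The kernel of $P\to\kk$ is a prime of height $h$ containing $W^\perp$, so $n-h\leqslant d$. It therefore suffices to prove that
\begin{equation}\label{goal}
H^p(E\otimes_D\kk)=0\quad\text{for }p<d,\text{ and also for }p=d\text{ if }d<n.
\end{equation}
An element $g\in G$ fixes $\xi$ if and only if $\ell\circ g-\ell\in W^\perp$ for all $\ell\in V^*$. So the stabiliser $\Gamma$ of $\xi$ consists of the elements which fix $W$ pointwise.

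Let $R$ be the completion of $D\otimes\kk$ at the kernel of $D\otimes\kk\to\kk$, and let $\mathcal O$ be the completion of $P\otimes\kk$ at $\xi$. The ring $P\otimes_DR$ is the product of the completions of $P\otimes\kk$ at the points of the orbit $G\xi$. Since $R$ is flat over $D$, the functor $-\otimes_DR$ commutes with taking $G$-invariants. It follows that $R=\mathcal O^\Gamma$, and that $E'=E\otimes_DR$ is the complex of $\Gamma$-equivariant cochains $f$ with $f(S)\in\epsilon_S^{-1}\mathcal O$ for all $S$. We have $E\otimes_D\kk=E'\otimes_R\kk$.

\emph{Step 2: a filtration.} Let $\mathcal F^a\subset E'$ consist of the cochains which vanish on all $S$ with $|S\setminus W|<a$. This is a subcomplex, and a direct summand in each degree. So it gives a finite filtration of $E'\otimes_R\kk$, with quotients $\gr^a\otimes_R\kk$.

Write an independent set as $S=T\sqcup S_0$, with $T=S\setminus W$ and $S_0=S\cap W$. For fixed $T$, the possible sets $S_0$ form a complex $\mathcal I_T$. It is the complex of independent sets of the matroid on $W$ defined by the map $W\to V/\langle T\rangle$. This matroid has rank $\dim(W+\langle T\rangle)-|T|$.

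Since $\Gamma$ fixes $W$ pointwise, the stabilisers of $S$ and $T$ in $\Gamma$ agree. A linear form outside $W^\perp$ is a unit of $\mathcal O$, while $\ell[S]=\ell[T]$ for $\ell\in W^\perp$. Hence $\epsilon_S^{-1}\mathcal O=\epsilon_T^{-1}\mathcal O$. Putting $N_T=(\epsilon_T^{-1}\mathcal O)^{\Gamma_T}$, we obtain an isomorphism of complexes
$$\gr^a\cong\bigoplus_TN_T\otimes_\F C^{*-a}(\mathcal I_T;\F).$$
Here $T$ runs over representatives of the $\Gamma$-orbits of independent subsets of $V\setminus W$ with $a$ elements. After tensoring with $\kk$, the summand indexed by $T$ has cohomology only in degree $\dim(W+\langle T\rangle)$. This degree is $d$ if $T$ is empty, and is larger otherwise. This proves (\ref{goal}) for $p<d$. It also shows that $H^d(E'\otimes_R\kk)$ injects into the kernel of the connecting map
$$\partial:H^d(\gr^0\otimes_R\kk)\lra H^{d+1}(\gr^1\otimes_R\kk).$$

\emph{Step 3: $\partial$ is injective if $d<n$.} Choose an orbit representative $T=\{v\}$ with $v\notin W$. Then $\mathcal I_{\{v\}}=\mathcal I_\emptyset$. If $f$ is supported on subsets of $W$, then $\delta f(S_0\cup v)=f(S_0)$. So the component of $\partial$ indexed by $\{v\}$ is the map
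$$(N_\emptyset\otimes_R\kk)\otimes_\F H^d(\mathcal I_\emptyset)\lra(N_{\{v\}}\otimes_R\kk)\otimes_\F H^d(\mathcal I_\emptyset)$$
induced by the inclusion $N_\emptyset\subset N_{\{v\}}$. Both $\epsilon_\emptyset$ and $\epsilon_{\{v\}}$ are the product of all non-zero linear forms, which is $G$-invariant. Thus this inclusion is isomorphic to $R=\mathcal O^\Gamma\subset\mathcal O^{\Gamma_v}$. The induced map $\kk\to\mathcal O^{\Gamma_v}\otimes_R\kk$ is injective, because evaluation at $\xi$ is a left inverse. This proves (\ref{goal}).
\end{proof}

\subsection{Acyclicity: Proof of Theorem \ref{acyclic}}

We use the acyclicity lemma of Peskine and Szpiro (\cite{PS}, see also \cite[Lemma 20.11]{Ei}) in the following form. Let $0\to F_e\to\cdots\to F_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $e$. If $H_i(F)$ has finite length for all $i>0$, then $H_i(F)=0$ for all $i>0$.

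\begin{proof}[Proof of Theorem \ref{acyclic}]
Let $\mathfrak p\subset D$ be a prime of height $h$, so that $D_{\mathfrak p}$ has depth $h$. The complex $E_{\mathfrak p}$ is homotopy equivalent to a minimal free complex, whose term of degree $p$ has rank $\dim_\kk H^p(E\otimes_D\kk)$. By Proposition \ref{fibre}, the minimal complex lies in degree $n$ if $h=0$, and in degrees $n-h+1,\ldots,n$ if $h>0$.

Suppose that $\bigoplus_{p<n}H^p(E)\neq0$, and take $\mathfrak p$ minimal in its support. Then $h>0$, and the modules $H^p(E_{\mathfrak p})$, $p<n$, have finite length. They vanish by the acyclicity lemma, which is a contradiction.

So each minimal complex is a free resolution of $H^n(E)_{\mathfrak p}$. If $h>0$, its length is less than $h$. By the Auslander-Buchsbaum formula, $H^n(E)_{\mathfrak p}$ is then zero or of positive depth. Hence no non-zero prime is associated to $H^n(E)$, that is, $H^n(E)$ is torsion-free.
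\end{proof}

Let $Z_n$ be the group of $n$-cycles of $\mathcal I$ with coefficients in $\F$. We regard its elements as sets of bases of $V$.

\begin{cor}\label{cycles}
\begin{enumerate}
\item An element $m\in E^n$ is a coboundary in $E$ if and only if $\sum_{S\in z}m(S)=0$ for all $z\in Z_n$.
\item $H^n(C)=\overline K_n$.
\item $\Pi(K_n)=k_n$, and $\Pi(\overline K_n)$ is the series $\overline k_n=\sum_{s=0}^n(-1)^sc_{s,n-s}$.
\end{enumerate}
\end{cor}

\begin{proof}
Coboundaries vanish on cycles. Conversely, if $m$ vanishes on $Z_n$, then $m=\delta f$ for some $L$-valued cochain $f$. The extension $L/L^G$ is Galois, so there is $a\in L$ with $\sum_{g\in G}ga=1$. Replacing $f$ by $\sum_gg\cdot(af)$, we may assume that $f$ is equivariant. Some non-zero $b\in D$ clears its denominators. Then $bm\in\delta E^{n-1}$, and $m\in\delta E^{n-1}$ because $H^n(E)$ is torsion-free. This proves (i).

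By (i), the map $H^n(C)\to H^n(\widehat C)=K_n$ is injective, which is (ii). Part (iii) follows from Theorem \ref{acyclic} and (\ref{terms}).
\end{proof}

\section{Relations among characteristic classes}\label{sec:mmm}

\subsection{Generalised real Bott manifolds}

Let $V=V_n$ act smoothly on a closed $n$-manifold $N$. Suppose that at each fixed point the characters of the tangent representation form a basis of $V^*$. Then the fixed points are isolated. Let $S_x$ be the dual basis of $V$ at the fixed point $x$, and put $z(N)=\sum_xS_x$, an $n$-chain of $\mathcal I$.

Write $\kappa_N(m)\in H^*BV=P$ for the value of $\kappa(m)$ on the bundle $EV\times_VN\to BV$. The localisation formula \cite{KS} expresses the fibre integral of a class as the sum, over the fixed points, of its restriction divided by the Euler class. In our notation it reads
\begin{equation}\label{local}
\kappa_N(m)=\sum_xm(S_x).
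\end{equation}

The following lemma combines Bj\"orner's basis for the homology of a matroid complex \cite{Bj} with the quotient construction of Davis and Januszkiewicz \cite{DJ}. The manifolds which occur are generalised real Bott manifolds. Versions of it in equivariant bordism are in \cite{LT,CLT}. We include a proof.

\begin{lmm}\label{bott}
There is a finite set $\mathcal N_n$ of $V$-manifolds $N$ as above such that the chains $z(N)$ are cycles and span $Z_n$.
\end{lmm}

\begin{proof}
Order the non-zero vectors of $V$ totally, give the $j$-th one the weight $2^j$, and order the bases by their total weight. Let $S$ be the largest basis in a non-zero cycle $z$. By induction, it suffices to find $N$ such that $z(N)$ is a cycle with largest basis $S$.

Let $(\ell_v)$ be dual to $S$, and let $\mu(v)$ be the smallest vector with $\ell_v(\mu(v))=1$. As $z$ is a cycle, $S\setminus v$ lies in a second basis $(S\setminus v)\cup v'$ of $z$. Then $\ell_v(v')=1$ and $v'<v$. So $\mu(v)<v$, and in particular $\mu(v)\notin S$. Let $b_1<\cdots<b_e$ be the values of $\mu$, and put
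$$S_i=\mu^{-1}(b_i),\qquad A_i=S_i\cup\{b_i\},\qquad A=A_1\sqcup\cdots\sqcup A_e.$$
For $v\in S_j$ we have $\ell_v(b_j)=1$, and $\ell_v(b_i)=0$ if $i<j$. Thus $b_i\equiv\sum_{v\in S_i}v$ modulo $\langle S_1,\ldots,S_{i-1}\rangle$. It follows that deleting one element from each $A_i$ leaves a basis of $V$.

The group $\F^A$ acts on the product of spheres $\prod_iS(\R^{A_i})$ by changing the signs of the coordinates. The stabiliser of a point $y$ is the coordinate subgroup on $\{a:y_a=0\}$. This set omits an element of each $A_i$, so it is independent in $V$. Hence the kernel of the surjection $\F^A\to V$ acts freely. The quotient $N$ is a closed $n$-manifold with an action of $V$.

The image of $y$ in $N$ is fixed exactly when $y$ has a single non-zero coordinate $a_i$ in each $A_i$. There is one fixed point for each choice of $(a_1,\ldots,a_e)$, and its basis is $A\setminus\{a_1,\ldots,a_e\}$. So $z(N)$ is the join of the boundaries of the simplices $A_i$, which is a cycle. Its largest basis is $S$, since $b_i$ is the smallest element of $A_i$.
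\end{proof}

\subsection{The Miller-Morita-Mumford classes: Proof of Theorem \ref{intro-mmm}}

\begin{thm}\label{mmm}
For $n\geqslant1$, the maps $\kappa_N$ define an injection of modules over the Steenrod algebra
$$K_n\lra\bigoplus_{N\in\mathcal N_n}H^*BV_n.$$
\end{thm}

\begin{proof}
Each $\kappa_N$ is induced by a map of spectra $(BV_n)_+\to MTO(n)$, so it commutes with the Steenrod squares and factors through $K_n$. If all $\kappa_N(m)$ vanish, then $m$ vanishes on $Z_n$ by (\ref{local}) and Lemma \ref{bott}. Then $m\in\Wu_n$ by Corollary \ref{cycles}(i) and (\ref{top}).
\end{proof}

Together with Lemma \ref{wu} and Corollary \ref{cycles}, this proves parts (i) and (ii) of Theorem \ref{intro-mmm}. For part (iii), let $T_n\subset H^*X_n$ be the subalgebra generated by the $\kappa(m)$. The map $t$ and the Pontryagin-Thom maps of the bundles $EV_n\times_{V_n}N$ add up to an infinite loop map
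\begin{equation}\label{psi}
\Psi:Y_{n+1}\times\prod_{N\in\mathcal N_n}Q_0((BV_n)_+)\lra X_n.
\end{equation}
For $n=0$ we take $\mathcal N_0$ to be empty.

\begin{cor}\label{taut}
The map $\kappa$ induces an isomorphism of Hopf algebras $U(K_n)\cong T_n$, and $\Psi^*$ is injective on $T_n$. The algebra $T_n$ is polynomial, with module of indecomposables $\Sigma\Omega K_n$, and $\Pi(T_n)=\Ex(k_n)$.
\end{cor}

\begin{proof}
This is trivial for $n=0$. For $n\geqslant1$, Theorem \ref{mmm} shows that $x\mapsto Sq^{|x|}x$ is injective on $K_n$. So $U(K_n)$ is the polynomial algebra on any homogeneous complement to the image of this map, and its primitives are $K_n^{>0}$.

The classes $\kappa(m)$ of positive degree are primitive, and in particular invariant under translation. We therefore have maps of Hopf algebras $U(K_n)\to T_n\to\Psi^*T_n$. By Theorem \ref{mmm} the composite is injective on primitives, so it is injective.
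\end{proof}

\section{The Becker-Gottlieb transfer in homology}\label{sec:tr}

Let $I_n$ be the image of $\tau^*:H^*Y_n\to H^*Y_{n+1}$, so that $I_{-1}=\F$. We prove the following lower bound, which will turn out to be an equality.

\begin{prop}\label{lower}
For $n\geqslant0$, the series $r_n$ has non-negative coefficients, and $\Pi(I_n)\geqslant\Ex(r_n)$.
\end{prop}

We use the weight filtration $F^w$, the class $\eta=[1]-[0]$, the subspaces $\mathcal R_s$ and the operations $\Theta_a$ of Appendix \ref{app:Q}.

\subsection{The terms of lowest weight}

For $\mathbf b\in\N^m$, let $e_{\mathbf b}\in H_*BV_m$ be dual to the monomial $x^{\mathbf b}$, and let $z_{\mathbf b}$ be its image in $H_*BO(m)\subset H_*Q(BO(m)_+)$. Put $\overline z_{\mathbf b}=z_{\mathbf b}$ if $\mathbf b\neq0$, and $\overline z_0=\eta$. Let $\mathbf b(i)$ be $\mathbf b$ with its $i$-th entry deleted. For $n=1$, the next lemma follows from the formula in \cite[Section 4]{Ra}.

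\begin{lmm}\label{leading}
For $\mathbf b\in\N^{n+1}$ we have, in $H_*Q(BO(n)_+)$,
$$\tau_*\overline z_{\mathbf b}\equiv\sum_{i=1}^{n+1}\Theta_{b_i}\overline z_{\mathbf b(i)}\pmod{F^4}.$$
\end{lmm}

\begin{proof}
We use Feshbach's double coset formula (\cite{Fe}, \cite[IV.6]{LMS}). It writes the restriction of $\tau$ to $BV_{n+1}$ as a sum over the connected orbit type strata of $S^n/V_{n+1}$. A stratum contributes the transfer to its isotropy group, followed by the map to $BO(n)$ given by the tangent representation. The coefficient is the compactly supported Euler characteristic of the stratum.

Here $S^n/V_{n+1}$ is a simplex and the strata are its open faces. They are indexed by the non-empty subsets $J\subset\{1,\ldots,n+1\}$, and the isotropy group for $J$ is the coordinate subgroup on the complement of $J$. Calling the corresponding stable map $\phi_J$, we get
$$\tau|_{BV_{n+1}}=\sum_J(-1)^{|J|-1}\phi_J.$$

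We pass to the adjoint maps $BV_{n+1}\to Q(BO(n)_+)$. The formal series $e=\sum e_{\mathbf b}\mathbf u^{\mathbf b}$ is group-like for the coproduct, so
$$\tau_*e=\prod_J(\phi_{J*}e)^{\pm1}.$$
By (\ref{diagonal}), $\phi_{J*}e_{\mathbf b}$ lies in $\mathcal R_{|J|}$ if $\mathbf b\neq0$, while $\phi_{J*}e_0=[2^{|J|}]=1+\eta^{2^{|J|}}$. Hence $\phi_{J*}e\equiv1$ modulo $F^{2^{|J|}}$. Modulo $F^4$, the product is therefore $1+\sum_i(\phi_{\{i\}*}e-1)$. By (\ref{diagonal}) again, the coefficient of $\mathbf u^{\mathbf b}$ in $\phi_{\{i\}*}e-1$ is $\Theta_{b_i}\overline z_{\mathbf b(i)}$.
\end{proof}

\subsection{The image of the transfer: Proof of Proposition \ref{lower}}

\begin{proof}[Proof of Proposition \ref{lower}]
The ring $H_*Y_n=H_*Q(BO(n)_+)/(\eta)$ is polynomial, and graded by weight. Let $A\subset H_*Y_n$ be spanned by the components of lowest weight of the elements of $\tau_*H_*Y_{n+1}$. Then $A$ is a subalgebra, and $\Pi(A)=\Pi(I_n)$.

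Fix $s\geqslant1$. For $\mathbf a\in\N^{s-1}$, apply $\Theta_{\mathbf a}$ to the congruence of Lemma \ref{leading}. If $(\mathbf a,\mathbf b)\neq0$ the bars may be dropped, and we get
$$\tau_*\Theta_{\mathbf a}z_{\mathbf b}\equiv\sum_i\Theta_{\mathbf a}\Theta_{b_i}z_{\mathbf b(i)}\pmod{F^{2^{s+1}}}.$$
The right hand side lies in $\mathcal R_s$, so it has weight $2^s$. Hence the span $J_s\subset\mathcal R_s$ of these right hand sides is contained in $A$.

We estimate the size of $J_s$. Let $g_i:V_{s-1}\times V_{n+1}\to V_s\times V_n$ move the $i$-th coordinate of the second factor to the end of the first. Let $d:BV_s\times BV_n\to D_{2^s}BO(n)$ be the restriction of $d_s$. By (\ref{diagonal}), $J_s$ is the image in positive degrees of $\sum_id_*g_{i*}$. So it has the same Poincar\'e series as the image in positive degrees of the transpose $\sum_ig_i^*d^*$.

Consider the complex $C$ of Section \ref{sec:alg} for the vector space $V_{n+s}$. Let $S$ consist of its last $n$ basis vectors, and let $S'=\{v_1,\ldots,v_{n+1}\}$ consist of the last $n+1$. By Lemma \ref{mui} and (\ref{invariants}), the image of $d^*$ contains $f(S)$ for every $f\in C^n$. Since $g_i$ takes $S'\setminus v_i$ to $S$, equivariance gives
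$$\sum_ig_i^*f(S)=\sum_if(S'\setminus v_i)=\delta f(S').$$
So in positive degrees $\Pi(J_s)\geqslant\Pi(\delta C^n)$. By Theorem \ref{acyclic}, $C$ is exact in all degrees $p\leqslant n$. Hence (\ref{terms}) gives
$$\Pi(\delta C^n)=\sum_{j=0}^n(-1)^jc_{s+j,n-j}.$$
The positive degree parts of these series add up, over $s\geqslant1$, to $r_n$. Thus $A$ contains a subspace $\bigoplus_sJ_s$ of $\bigoplus_s\mathcal R_s$ whose Poincar\'e series is at least $r_n\geqslant0$. Lemma \ref{pbw} completes the proof.
\end{proof}

\section{Cohomology of the infinite loop space of $MTO(n)$}\label{sec:main}

\subsection{Polynomial generators: Proof of Theorem \ref{intro-count}}

By Lemma \ref{pbw}, we have $\Pi(H^*Y_n)=\Ex(\beta_n)$ with $\beta_n=\sum_{s\geqslant0}(c_{s,n}-1)$. In the sum $r_{n-1}+r_n$ most terms of (\ref{series}) cancel, leaving
$$r_{n-1}+r_n=\sum_{s>0}(c_{s,n}-1)-\sum_{j=1}^n(-1)^j(c_{j,n-j}-1).$$
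Therefore
\begin{equation}\label{identity}
\beta_n=r_{n-1}+r_n+\overline k_n\quad\text{in positive degrees.}
\end{equation}

\begin{thm}\label{induction}
The following hold for every $n\geqslant0$.
\begin{enumerate}
\item $H^*X_n$ is generated by $T_n$ and the image of $\omega^*$.
\item The map $\Psi$ of (\ref{psi}) is injective in cohomology.
\item The map $t^*:H^*X_n\to H^*Y_{n+1}$ has Hopf kernel $T_n$ and image $I_n$, and $\Pi(I_n)=\Ex(r_n)$.
\item $H^*X_n$ is polynomial, with Poincar\'e series $\Ex(k_n+r_n)$.
\item The map $\omega^*:H^*Y_n\hq\tau^*\to H^*X_n$ is injective.
\end{enumerate}
\end{thm}

Since $1+q^d=(1-q^{2d})/(1-q^d)$, part (iv) implies Theorem \ref{intro-count}.

\begin{proof}
We argue by induction on $n$. We first prove (v) and the equality
\begin{equation}\label{star}
\Pi(H^*X_n)\,\Pi(I_{n-1})=\Ex(k_n+r_n)\,\Ex(r_{n-1}),
\end{equation}
and then deduce (i)--(iv).

\emph{Step 1: proof of (v) and (\ref{star}).} For $n=0$ we have $X_0=Y_0$ and $\beta_0=r_0$, so both are clear. Let $n\geqslant1$, and let $F$ be the homotopy fibre of $t:Y_n\to X_{n-1}$. It is the union of the components of $\Omega^\infty MTO(n)$ indexed by the kernel of $\pi_0\omega$. This kernel is finitely generated. It vanishes after inverting $2$, by the result of \cite{KZ1} recalled in the introduction. So $\pi_0F$ is a finite $2$-group.

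The group $\pi_1X_{n-1}$ acts on $H_*F$ through translations by $\pi_0F$, hence nilpotently. By Dwyer's theorem \cite{Dw}, the Eilenberg-Moore spectral sequence converges strongly to $H^*F$. By (iii) for $n-1$, Corollary \ref{taut} and Lemma \ref{tor}, it has
$$E_2=\Tor_{H^*X_{n-1}}(H^*Y_n,\F)\cong(H^*Y_n\hq\tau^*)\otimes\Lambda(\Omega K_{n-1}).$$
The first factor lies in filtration $0$. The exterior generators lie in filtration $-1$, and their total degree is their degree in $\Omega K_{n-1}$. The differentials are derivations which raise filtration by at least $2$, and there is nothing in positive filtration. So they all vanish.

In particular, the edge map $H^*Y_n\hq\tau^*\to H^*F$ is injective. As $Y_n$ is connected, the restrictions of $F\to Y_n$ to the components of $F$ become homotopic after translation. This proves (v).

Let $a$ be the dimension of $\Omega K_{n-1}$ in degree zero. By (\ref{loop}) we have $\Pi(\Omega K_{n-1})=k_n-\overline k_n$. So the collapse gives
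$$|\pi_0F|\;\Pi(H^*X_n)=\Pi(H^*F)=2^a\,\Ex(k_n-\overline k_n)\,\Ex(\beta_n)/\Pi(I_{n-1}).$$
The constant terms show that $|\pi_0F|=2^a$. Now (\ref{star}) follows from (\ref{identity}).

\emph{Step 2: proof of (i)--(iv).} Let $A\subset H^*X_n$ be the subalgebra generated by $T_n$ and the image of $\omega^*$. It is a Hopf subalgebra. As $t$ is zero in spectrum cohomology, $t^*$ kills the generators of $T_n$. Hence $t^*A=\tau^*H^*Y_n=I_n$.

Restriction to the factor $Y_{n+1}$ in (\ref{psi}) therefore maps $\Psi^*A$ onto $I_n$. The Hopf kernel $T'$ of this surjection contains $\Psi^*T_n$. By Corollary \ref{taut} and Proposition \ref{lower},
$$\Pi(H^*X_n)\geqslant\Pi(A)\geqslant\Pi(\Psi^*A)=\Pi(T')\,\Pi(I_n)\geqslant\Ex(k_n)\,\Ex(r_n).$$
We also have $\Pi(I_{n-1})\geqslant\Ex(r_{n-1})$. All these series have non-negative coefficients and constant term $1$. So (\ref{star}) forces every one of the inequalities to be an equality.

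Thus $A=H^*X_n$, the map $\Psi^*$ is injective, $T'=\Psi^*T_n$, and $\Pi(I_n)=\Ex(r_n)$. This proves (i)--(iii) and the formula in (iv). Finally, $\Psi^*$ embeds $H^*X_n$ in a polynomial algebra, by Lemma \ref{poly}. So the Hopf algebra $H^*X_n$ has no non-zero nilpotent elements, and it is polynomial by Borel's theorem.
\end{proof}

\begin{exm}
The numbers of polynomial generators of $H^*X_n$ in low degrees are as follows. The row $n=2$ agrees with the table in \cite{Ra}.
$$\begin{array}{|c|rrrrrr|}\hline
\mbox{degree}&1&2&3&4&5&6\\ \hline
n=1&1&1&2&2&3&3\\
n=2&1&2&3&3&5&6\\
n=3&2&2&4&3&7&8\\
n=4&2&3&4&5&9&12\\ \hline
\end{array}$$
\end{exm}

\subsection{The relations and the exact sequence}

\begin{thm}\label{presentation}
\begin{enumerate}
\item The map $U(K_n)\otimes_{U(B_n)}(H^*Y_n\hq\tau^*)\to H^*X_n$ is an isomorphism.
\item For $n\geqslant1$ there is an exact sequence of Hopf algebras
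$$\F\to U(K_{n-1})\to H^*X_{n-1}\stackrel{t^*}{\to}H^*Y_n\stackrel{\omega^*}{\to}H^*X_n\to U(\Omega K_{n-1})\to\F.$$
\item $U(K_{n-1})$ and $U(\Omega K_{n-1})$ are trivial for $n=1,2$, and non-trivial for $n\geqslant3$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $n=0$ is trivial, so let $n\geqslant1$, and put $A=H^*Y_n\hq\tau^*$. The map in (i) is well defined by the naturality of $\sigma$, and onto by Theorem \ref{induction}(i). Both $A$ and $U(K_n)$ embed in $H^*X_n$, so $U(B_n)$ acts on both through its quotient $U(\overline K_n)$. By (\ref{loop}), $U(K_n)$ is free over $U(\overline K_n)$, with Hopf quotient $U(\Omega K_{n-1})$. Hence the source of the map in (i) has Poincar\'e series
$$\Ex(k_n-\overline k_n)\,\Pi(A)=\Ex(k_n-\overline k_n+\beta_n-r_{n-1})=\Ex(k_n+r_n).$$
This is $\Pi(H^*X_n)$, which proves (i).

By (i), the Hopf cokernel of $\omega^*$ is $U(K_n)\otimes_{U(\overline K_n)}\F=U(\Omega K_{n-1})$. The rest of (ii) is Theorem \ref{induction}(iii) for $n-1$ and Theorem \ref{induction}(v) for $n$.

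For (iii), we have $K_0=\F$ and $k_1=0$, which settles $n=1,2$. Let $m=n-1\geqslant2$. The vectors of a basis of $V_m$, together with their sum, are the vertices of the boundary of an $m$-simplex in $\mathcal I$. So $Z_m\neq0$. By Galois descent the equivariant cochains span all $L$-valued cochains over $L$. Clearing denominators, we find an element of $M_m$ which does not vanish on $Z_m$, so $K_m\neq0$. As $K_m$ is torsion-free over a polynomial ring on $m\geqslant2$ generators, the coefficients of $k_m$ are unbounded. This would be impossible if $K_m$ were spanned by the iterated top squares of finitely many elements. Hence $\Omega K_m$ is infinite dimensional too.
\end{proof}

\subsection{Group actions and diffeomorphism groups}

\begin{cor}\label{detect}
Let $x\in H^*X_n$ be non-zero. Then there is a smooth action of an elementary abelian $2$-group $A$ on a closed $n$-manifold $M$ such that $x$ is non-zero on the bundle $EA\times_AM\to BA$. One can take $M$ to be a disjoint union of spheres and manifolds from $\mathcal N_n$.
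\end{cor}

\begin{proof}
Let $\mathcal S\subset H_*\Omega^\infty MTO(n)$ be the sum of the images of $H_*BA$ under the Pontryagin-Thom maps of all such actions. It is closed under the dual Steenrod squares. It is closed under products, by considering the action of $A\times A'$ on $M\sqcup M'$.

The Pontryagin-Thom map for the action of $V_1\times A$ on $V_1\times M$ is the transfer $(BV_1\times BA)_+\to BA_+$ followed by the Pontryagin-Thom map for $M$. So $\mathcal S$ is closed under the $\Theta_a$, by (\ref{diagonal}). As $Q^ay=\Theta_ay+\sum_{j>0}Q^{a+j}Sq^j_*y$, induction on $|y|$ shows that it is closed under the $Q^a$.

Now $\mathcal S$ contains the image of $H_*BV_n$ for each $N\in\mathcal N_n$. It also contains $t_*H_*BO(n+1)$, since $H_*BV_{n+1}\to H_*BO(n+1)$ is onto. By Theorem \ref{induction}(ii), $\Psi_*$ is onto. Hence translation to the base point component maps $\mathcal S$ onto $H_*X_n$, and the corollary follows by duality.
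\end{proof}

\begin{cor}\label{diff}
Let $l\geqslant1$, and let $W$ be a compact connected $2l$-manifold with non-empty boundary whose Gauss map $W\to BO(2l)$ is $l$-connected. Then the mod $2$ cohomology of
$$\mathop{\mathrm{hocolim}}_{g\to\infty}B\mathrm{Diff}_\partial\big(W\sharp\, g(S^l\times S^l)\big)$$
is the polynomial algebra described by Theorems \ref{intro-main} and \ref{intro-count} for $n=2l$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.5]{GR2}, applied to the identity map of $BO(2l)$ as tangential structure, this space has an acyclic map to $X_{2l}$.
\end{proof}

\appendix

\section{Recollections on Hopf algebras}

Hopf algebras here are graded, connected, bicommutative and of finite type over $\F$. We use the following facts from \cite{MM}.

A Hopf algebra is free over any Hopf subalgebra. If $f:A\to B$ has Hopf kernel $T$ and image $I$, then $I=A\otimes_T\F$, so that $\Pi(A)=\Pi(T)\Pi(I)$. The Hopf cokernel is $B\hq f=B\otimes_I\F$. A map is injective if it is injective on primitives. By Borel's theorem, a Hopf algebra without non-zero nilpotent elements is polynomial. For an unstable module $N$, the square-free monomials in a homogeneous basis of $N^{>0}$ form a basis of $U(N)$. Hence $\Pi(U(N))=\Ex(\Pi(N))$, and $U$ is exact.

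\begin{lmm}\label{tor}
Suppose that the Hopf kernel $T$ of $f:A\to B$ is polynomial, with indecomposables $QT$. Then $\Tor_A(B,\F)\cong(B\hq f)\otimes\Lambda(QT)$ as algebras, with $QT$ in homological degree $1$.
\end{lmm}

\begin{proof}
As $A$ is free over $T$, we have $\Tor_A(I,\F)\cong\Tor_T(\F,\F)=\Lambda(QT)$, and $I$ acts on this through its augmentation. As $B$ is free over $I$, we have $\Tor_A(B,\F)\cong B\otimes_I\Tor_A(I,\F)$.
\end{proof}

\section{Homology of free infinite loop spaces}\label{app:Q}

\subsection{Generators and weights}

Let $Z$ be a connected space of finite type, and put $D_jZ=E\Sigma_j\times_{\Sigma_j}Z^j$. We recall the following from \cite[Part I]{CLM}. The ring $H_*Q(Z_+)$ is obtained from $\bigoplus_jH_*D_jZ$ by inverting the class $[1]$ of a point of $Z$. Write $Q_ix=Q^{i+|x|}x$ for the Dyer-Lashof operations. Then $\bigoplus_jH_*D_jZ$ is polynomial on $\eta=[1]-[0]$ and on those classes
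\begin{equation}\label{gens}
Q_{i_1}\cdots Q_{i_s}x\in H_*D_{2^s}Z,\qquad s\geqslant0,\quad0<i_1\leqslant\cdots\leqslant i_s,
\end{equation}
which have positive degree. Here $x$ runs over a homogeneous basis of $H_*Z$. Translation to the base point component identifies $H_*Q(Z_+)/(\eta)$ with $H_*Q_0(Z_+)$, naturally for infinite loop maps.

Let $\mathcal R_s$ be the span of all classes $Q^{j_1}\cdots Q^{j_s}x$ of positive degree, with $x\in H_*Z$. By the Adem relations it has a basis as in (\ref{gens}), but with $0\leqslant i_1$. As $Q_0$ is the squaring map, $\mathcal R=\bigoplus_s\mathcal R_s$ has as a basis the $2^j$-th powers, $j\geqslant0$, of the generators (\ref{gens}). We also regard $\mathcal R$ as a subspace of $H_*Q_0(Z_+)$. For $Z=BO(n)$, counting the basis gives $\Pi(\mathcal R_s)=c_{s,n}-1$.

\begin{lmm}\label{pbw}
We have $\Pi(H_*Q_0(Z_+))=\Ex(\Pi(\mathcal R))$. A subalgebra which contains a graded subspace $J\subset\mathcal R$ has Poincar\'e series at least $\Ex(\Pi(J))$.
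\end{lmm}

\begin{proof}
The first statement follows by writing the exponents of a monomial in binary. The space $\mathcal R$ generates the algebra and is closed under squaring, so the square-free monomials in any homogeneous basis of $\mathcal R$ span the algebra. By counting, they are linearly independent. Now take a basis which extends a basis of $J$.
\end{proof}

\begin{lmm}\label{poly}
If $H^*Z$ is polynomial, then so is $H^*Q_0(Z_+)$.
\end{lmm}

\begin{proof}
The transpose $\zeta$ of the squaring map is a ring endomorphism of $H_*Q(Z_+)$ with $\zeta Q^{2j}=Q^j\zeta$. It is onto on $H_*Z$, hence onto. So squaring is injective on $H^*Q_0(Z_+)$, and Borel's theorem applies.
\end{proof}

Give $\eta$ weight $1$ and the class (\ref{gens}) weight $2^s$, and let weights add under multiplication. Thus $\mathcal R_s$ has weight $2^s$. Let $F^w\subset H_*Q(Z_+)$ be the ideal generated by the monomials of weight at least $w$. We have $Q^0\eta=\eta^2$, and $Q^j\eta=Q^j[1]$ for $j>0$. So the Cartan formulae and the Nishida relations give
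$$Q^jF^w\subset F^{2w},\qquad Sq^j_*F^w\subset F^w.$$

\subsection{Transfers for elementary abelian groups}

On the homology of an infinite loop space, put
$$\Theta_ay=\sum_{j\geqslant0}Q^{a+j}Sq^j_*y,\qquad\Theta_{\mathbf a}=\Theta_{a_1}\cdots\Theta_{a_s}\quad(\mathbf a\in\N^s).$$
These operations are additive and commute with infinite loop maps. We have $\Theta_aF^w\subset F^{2w}$. Also $\Theta_01=1$, and $\Theta_a1=0$ for $a>0$.

Let $d_s:BV_s\times Z\to D_{2^s}Z$ be given by the translation action of $V_s$ on itself and the diagonal of $Z$. Its composite with $D_{2^s}Z\to Q(Z_+)$ is adjoint to the transfer of the covering $EV_s\times Z\to BV_s\times Z$ \cite{KP}. In homology,
\begin{equation}\label{diagonal}
d_{s*}(e_{\mathbf a}\otimes y)=\Theta_{\mathbf a}y.
\end{equation}
For $s=1$ this is \cite[Proposition 9.1]{May}, and the general case follows by iteration. We also need the easy half of M\`ui's description \cite{Mu} of the image of $d_s^*$.

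\begin{lmm}\label{mui}
The image of $H^*D_{2^s}BO(n)$ in $H^*(BV_s\times BV_n)=\F[u_1,\ldots,u_s,y_1,\ldots,y_n]$ contains the ring (\ref{invariants}) with $p=n$.
\end{lmm}

\begin{proof}
The total Stiefel-Whitney class of the permutation representation of $\Sigma_{2^s}$ restricts to $\prod_{u\in V_s^*}(1+u)$. Its homogeneous components generate $\F[u_1,\ldots,u_s]^{GL_s(\F)}$. Steenrod's external $2^s$-th power followed by $d_s^*$ is the $s$-fold iterated total square. This is a natural ring homomorphism which sends a class $y$ of degree one to $\varphi(y)$. So it sends $w_j$ to the $j$-th elementary symmetric function of $\varphi(y_1),\ldots,\varphi(y_n)$.
\end{proof}

\end{document}
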